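# A counting proof of Kamnitzer's theorem on Mirković–Vilonen cycles and polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kamnitzer proved that Mirković–Vilonen cycles and polytopes are described by the tropical Plücker relations. We give a short proof for all types. It uses no Plücker identities, twist map or Chamber Ansatz, and no consequence of the geometric Satake correspondence. On a hexagonal face, the relation says that one edge length is the minimum of two others. One inequality is the transitivity of congruence modulo $t^k$. Equality follows because two sets of Kostant partitions have the same size. A second counting argument reduces the other faces to hexagons.

## 1. Introduction

**Previous work.** MV cycles were introduced by Mirković and Vilonen [MV], and their moment polytopes by Anderson [A]. After work of Anderson and Kogan in type A [AK], Kamnitzer described both explicitly [K, Theorem 3.1]. His proof has three main steps.

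1. He cuts an intersection of opposite semi-infinite orbits into pieces indexed by Lusztig data. He parametrizes each piece using Lusztig's coordinates on the unipotent group, the twist map and Chamber Ansatz of [BZ], and estimates for "off-minors".
2. To see that the closures of the pieces are the components, he imports the known number of components.
3. He tropicalizes the birational changes of coordinates of [BZ], case by case, and combines them by a density induction over all reduced words.

Goncharov and Shen [GS] recast the parametrization in terms of configurations of flags. The most recent treatment I know is by Hong, Shen and Weng [HSW]. It covers twisted affine Grassmannians, reproves some results of [BZ] geometrically, and works out type $G_2$, which [K] only indicates. These treatments still rest on Lusztig's coordinates and their birational changes. In other directions, Ehrig [E] describes MV polytopes by galleries instead of by the tropical relations, and Baumann and Kamnitzer [BK] prove the relations for components of nilpotent varieties instead of for MV cycles.

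**What is new.** The theorem is Kamnitzer's. The contribution here is a proof that avoids this apparatus.

- The hexagon relation follows from transitivity of congruence and a count (Proposition 4). This is the main new idea.
- Compatibility with folding follows by summing an inequality over a finite set (Proposition 5). Hong [H] and Naito and Sagaki [NS] deduced this compatibility from Kamnitzer's results. We prove it directly and use it to obtain the remaining relations.
- One induction gives both the irreducibility and the dimension of the pieces (Proposition 2). It replaces steps 1 and 2, so the number of MV cycles is obtained rather than assumed.

The only explicit group computation takes place in the two-dimensional representation of $SL_2$ (Lemma 1).

**Borrowed ideas.** The functions $D_\gamma$, the pieces, and the braid-move argument in §7 come from [K]. Corollary 3 is [K, Theorem 4.2]. Everything we need about them is proved below. Proposition 2 is a geometric form of the Gindikin–Karpelevich reduction to rank one. McNamara [Mc] used such a reduction to compute the volumes of the $p$-adic analogues of the pieces. Rotating a reduced word is familiar from crystal reflections [Sa]. Obtaining non-simply-laced piecewise-linear formulas by folding is an idea of Lusztig [L].

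## 2. The theorem

We follow the conventions of [K]. Let $G$ be a simply connected semisimple complex group. As in [K], this covers the reductive case, whose affine Grassmannian is a disjoint union of translates of a simply connected one.

Fix a maximal torus $T$ and a Borel subgroup containing it, with unipotent radical $N$. We write:

- $X_*$ for the cocharacter lattice;
- $\alpha_i,\alpha_i^\vee,\omega_i$ $(i\in I)$ for the simple roots, simple coroots and fundamental weights;
- $a_{ij}=\langle\alpha_i^\vee,\alpha_j\rangle$ and $\rho=\sum\omega_i$;
- $W$ for the Weyl group, $w_0$ for its longest element, and $m$ for the length of $w_0$;
- $N_w=wNw^{-1}$, and $x_\beta:\mathbb G_a\to G$ for the root subgroup of a root $\beta$.

Let $\mathcal O=\mathbb C[[t]]$, $\mathcal K=\mathbb C((t))$ and $\mathrm{Gr}=G(\mathcal O)\backslash G(\mathcal K)$. Put $S_w^\nu=[t^\nu]N_w(\mathcal K)$ for $\nu\in X_*$. An *MV cycle of coweight* $(\lambda,\lambda')$ is an irreducible component $Z$ of $\overline{S_e^\lambda\cap S_{w_0}^{\lambda'}}$. Its *MV polytope* is $\Phi(Z)=\operatorname{conv}\{\nu:[t^\nu]\in Z\}$.

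Let $\Gamma=\{w\omega_i: w\in W,\ i\in I\}$ be the set of *chamber weights*. For $\gamma=w\omega_i$, choose a nonzero vector $v_\gamma$ of weight $\gamma$ in the fundamental representation $V_i$. Define
$$D_\gamma([g])=\max\{k: gv_\gamma\in t^kV_i[[t]]\}.$$
For $M\in\mathbb Z^\Gamma$, put
$$A(M)=\{L\in \mathrm{Gr}: D_\gamma(L)=M_\gamma\ \forall\gamma\},\qquad P(M)=\{x\in X_*\otimes\mathbb R:\langle x,\gamma\rangle\ge M_\gamma\ \forall\gamma\}.$$

The *vertices* $\mu_w=\mu_w(M)\in X_*$ are defined by $\langle\mu_w,w\omega_i\rangle=M_{w\omega_i}$ for all $i$. We have $s_i\omega_p=\omega_p$ for $p\ne i$, and $\omega_i+s_i\omega_i=-\sum_{p\ne i}a_{pi}\omega_p$. Hence
$$\mu_{ws_i}-\mu_w=\ell_{w,i}\,w\alpha_i^\vee,\qquad\text{where}\quad \ell_{w,i}=-M_{w\omega_i}-M_{ws_i\omega_i}-\sum_{p\ne i}a_{pi}M_{w\omega_p}.\tag{1}$$
The $\ell_{w,i}$ are the *edge lengths*, and the *edge inequalities* say that they are all $\ge0$. When these hold, $P(M)$ is called a *pseudo-Weyl polytope*.

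A *face* is a triple $(w,i,j)$ with $i\ne j$, $ws_i>w$ and $ws_j>w$. Its two *sides* are the chains $w,ws_i,ws_is_j,\dots$ and $w,ws_j,ws_js_i,\dots$, which end at the longest element of $w\langle s_i,s_j\rangle$. The *tropical Plücker relations* are the following conditions at each face.

**Rectangle** ($a_{ij}=0$). There is no condition.

**Hexagon** ($a_{ij}=a_{ji}=-1$). Write $M_1,M_2,M_3$ for the values of $M$ at $w\omega_i,\ ws_i\omega_i,\ ws_js_i\omega_i$. Write $M_{12},M_{13},M_{23}$ for its values at $w\omega_j,\ ws_j\omega_j,\ ws_is_j\omega_j$. The condition is
$$M_2+M_{13}=\min(M_1+M_{23},\ M_3+M_{12}).\tag{A}$$

**Octagon** ($a_{ij}=-2$, $a_{ji}=-1$). Write $M_1,M_2,M_3,M_4$ for the values at $w\omega_i,\ ws_i\omega_i,\ ws_js_i\omega_i,\ ws_is_js_i\omega_i$. Write $M_{12},M_{13},M_{24},M_{34}$ for the values at $w\omega_j,\ ws_j\omega_j,\ ws_is_j\omega_j,\ ws_js_is_j\omega_j$. The conditions are
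$$M_2+M_3+M_{13}=\min(2M_3+M_{12},\ 2M_1+M_{34},\ M_1+M_4+M_{13}),\tag{B1}$$
$$M_{24}+2M_3+M_{13}=\min(2M_1+2M_{34},\ 2M_4+2M_{13},\ M_{34}+2M_3+M_{12}),\tag{B2}$$
$$M_3+M_2+M_{24}=\min(2M_2+M_{34},\ 2M_4+M_{12},\ M_4+M_1+M_{24}),\tag{B3}$$
$$M_{13}+2M_2+M_{24}=\min(2M_4+2M_{12},\ 2M_1+2M_{24},\ M_{12}+2M_2+M_{34}).\tag{B4}$$
In [K, §3.2], the first two are attached to $(w,j,i)$ and the last two to $(w,i,j)$.

**Dodecagon** ($a_{ij}=-3$). This case is left out of the statement in [K]. We state and prove its relation in §6.3.

A *BZ datum of coweight* $(\lambda,\lambda')$ is an $M\in\mathbb Z^\Gamma$ that satisfies the edge inequalities and the tropical Plücker relations, and has $\mu_e=\lambda$ and $\mu_{w_0}=\lambda'$.

> **Theorem** (Kamnitzer). If $M$ is a BZ datum of coweight $(\lambda,\lambda')$, then $\overline{A(M)}$ is an MV cycle of coweight $(\lambda,\lambda')$, with MV polytope $P(M)$. Every MV cycle arises in this way from a unique BZ datum. A pseudo-Weyl polytope $P(M)$ is an MV polytope if and only if $M$ satisfies the tropical Plücker relations.

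Besides the basic structure of $G$, the proof uses three standard facts.

- **(F1)** $\mathrm{Gr}$ is an increasing union of projective varieties, on each of which some congruence subgroup of $G(\mathcal O)$ acts trivially. For each $w$, it is the disjoint union of the locally closed subsets $S_w^\nu$. The map $u\mapsto[ut^\nu]$ identifies $N_w(\mathcal O)\backslash N_w(\mathcal K)$ with $S_w^\nu$. See [Z].
- **(F2)** Any two reduced words for $w_0$ are connected by braid moves (Matsumoto, Tits).
- **(F3)** $G$ is the fixed-point group of a diagram automorphism of a simply laced group [St]. The precise statement is in §6.1.

## 3. Edge lengths

For $L\in\mathrm{Gr}$, let $\mu_w(L)$ and $\ell_{w,i}(L)$ be the vertices and edge lengths of $(D_\gamma(L))_\gamma$. Since $N_w$ fixes $v_{w\omega_i}$, we have $D_{w\omega_i}=\langle\nu,w\omega_i\rangle$ on $S_w^\nu$. Thus
$$L\in S_w^\nu\iff\mu_w(L)=\nu .$$

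The condition $D_\gamma([g])\ge k$ is closed, since it says that certain coefficients of $gv_\gamma$ vanish. So on a finite-dimensional irreducible subvariety $Z$, each $D_\gamma$ takes its minimum value $M_\gamma(Z)$ on a dense open set. Let $Z^\circ$ be the intersection of these open sets. We write $\mu_w(Z)$ and $\ell_{w,i}(Z)$ for the vertices and edge lengths of $M(Z)$.

For nonzero $v,v'\in V_i((t))$, write $v\equiv_k v'$ if $\mathcal Kv\cap V_i[[t]]$ and $\mathcal Kv'\cap V_i[[t]]$ have the same image in $V_i[[t]]/t^kV_i[[t]]$. In words, the two points of projective space are congruent modulo $t^k$. This is an equivalence relation, and $G(\mathcal O)$ preserves it.

**Lemma 1.** *Let $\beta=w\alpha_i$ and $\nu\in X_*$. There is a morphism $f:S_w^\nu\to\mathcal K/\mathcal O$ such that the following hold for every $L=[g]\in S_w^\nu$.*

*(a) $f(Lx_\beta(z))=f(L)+t^{\langle\nu,\beta\rangle}z$ for all $z\in\mathcal K$.*

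*(b) $\ell_{w,i}(L)$ is the order of the pole of $f(L)$, taken to be $0$ if $f(L)=0$. In particular $\ell_{w,i}(L)\ge0$.*

*(c) For $k\ge1$, we have $\ell_{w,i}(L)\ge k$ if and only if $gv_{w\omega_i}\equiv_k gv_{ws_i\omega_i}$.*

*Proof.* We have $N_w=x_\beta(\mathbb G_a)\ltimes U$, where $U=N_w\cap N_{ws_i}$. Let $f$ be induced by the homomorphism $N_w\to N_w/U=\mathbb G_a$, using (F1). Explicitly, we may take $g=x_\beta(a)t^\nu u$ with $u\in U(\mathcal K)$, and then $f(L)=a\bmod\mathcal O$. This gives (a).

Put $\gamma=w\omega_i$ and $\gamma'=ws_i\omega_i=\gamma-\beta$. The vectors $v_\gamma,v_{\gamma'}$ are fixed by $U$ and span the standard representation of the $SL_2$ attached to $\beta$. After rescaling $v_\gamma$ by a constant,
$$gv_\gamma=t^{\langle\nu,\gamma\rangle}v_\gamma,\qquad gv_{\gamma'}=t^{\langle\nu,\gamma'\rangle}(v_{\gamma'}+av_\gamma).$$
Let $n$ be the order of the pole of $a$. Then $D_{\gamma'}(L)=\langle\nu,\gamma'\rangle-n$. Pairing (1) with $\gamma'$ gives $D_{\gamma'}(L)=\langle\nu,\gamma'\rangle-\ell_{w,i}(L)$, which proves (b).

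If $n=0$, the two lines already differ modulo $t$. If $n>0$, they are spanned by $v_\gamma$ and $v_\gamma+a^{-1}v_{\gamma'}$, so they are congruent modulo $t^k$ exactly when $k\le n$. This proves (c). ∎

## 4. MV cycles and Kostant partitions

A *gallery* is a sequence $y_k=y_0s_{i_1}\cdots s_{i_k}$ $(0\le k\le m)$, where $y_0\in W$ is arbitrary and $(i_1,\dots,i_m)$ is a reduced word for $w_0$. Put $\beta_k=y_{k-1}\alpha_{i_k}$. The roots of $N_{y_k}$ are $-\beta_1,\dots,-\beta_k,\beta_{k+1},\dots,\beta_m$.

**Proposition 2.** *Fix a gallery, $\nu_0\in X_*$ and $n\in\mathbb N^m$, and put $\nu_k=\nu_{k-1}+n_k\beta_k^\vee$. Then $C=\bigcap_{k=0}^mS_{y_k}^{\nu_k}$ is a nonempty irreducible variety of dimension $\langle\nu_m-\nu_0,y_0\rho\rangle$.*

*Proof.* We use induction on the position of the last nonzero entry of $n$, for all galleries at once.

Suppose $n=0$. If $[ut^{\nu_0}]=[u't^{\nu_0}]$ with $u\in N_{y_0}(\mathcal K)$ and $u'\in N_{y_m}(\mathcal K)$, then $u'u^{-1}\in G(\mathcal O)$. The groups $N_{y_m}$ and $N_{y_0}$ are opposite, so multiplication $N_{y_m}\times N_{y_0}\to G$ is a closed immersion. Hence $u\in N_{y_0}(\mathcal O)$, and $C=\{[t^{\nu_0}]\}$.

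Now suppose $n\neq0$. We rotate the gallery by one step. Define $i_{m+1}$ by $w_0\alpha_{i_{m+1}}=-\alpha_{i_1}$, and put $y_{m+1}=y_ms_{i_{m+1}}=y_1w_0$ and $\nu_{m+1}=\nu_m$. Then $y_1,\dots,y_{m+1}$ is a gallery, with data $(n_2,\dots,n_m,0)$. By induction,
$$C'=\bigcap_{k=1}^{m+1}S_{y_k}^{\nu_k}$$
is a nonempty irreducible variety of dimension $\langle\nu_m-\nu_1,y_1\rho\rangle$.

Both $C$ and $C'$ lie in $Y=\bigcap_{k=1}^mS_{y_k}^{\nu_k}$. Put $\beta=\beta_1$. Since $-\beta$ is a root of each of $N_{y_1},\dots,N_{y_m}$, the additive group $\mathcal K$ acts on $Y$ by $L\cdot z=Lx_{-\beta}(z)$. Moreover $-\beta=y_1\alpha_{i_1}=y_m\alpha_{i_{m+1}}$. Lemma 1, applied at $y_1$ and at $y_m$, gives morphisms $f,f':Y\to\mathcal K/\mathcal O$ with
$$f(L\cdot z)=f(L)+t^{c}z,\qquad f'(L\cdot z)=f'(L)+t^{c'}z,$$
where $c=-\langle\nu_1,\beta\rangle$ and $c'=-\langle\nu_m,\beta\rangle$. By Lemma 1(b),
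$$C=f^{-1}(E),\qquad C'=f'^{-1}(0),$$
where $E\subset\mathcal K/\mathcal O$ is the set of elements with pole of order exactly $n_1$. This set is irreducible of dimension $n_1$.

Choose $q\ge\max(-c,-c')$ so large that $t^q\mathcal O$ acts trivially on $C'$, and hence on $Y=C'\cdot\mathcal K$. Consider
$$J=\{(L',z,L)\in C'\times(\mathcal K/t^q\mathcal O)\times C:\ L'\cdot z=L\}.$$
If we eliminate $L$, the condition on $(L',z)$ is $f(L')+t^cz\in E$. If we eliminate $L'$, the condition on $(z,L)$ is $t^{c'}z=f'(L)$ in $\mathcal K/\mathcal O$. In each case we can solve for the polar part of $t^cz$ or $t^{c'}z$, and the other coefficients of $z$ are free. Therefore
$$C'\times E\times\mathbb A^{q+c}\ \cong\ J\ \cong\ C\times\mathbb A^{q+c'}.$$
So $C$ is a nonempty irreducible variety. Since $y_1\rho+\beta=y_0\rho$ and $\langle\beta^\vee,y_0\rho\rangle=1$, its dimension is
$$\dim C'+(c-c')+n_1=\langle\nu_m-\nu_1,\,y_1\rho+\beta\rangle+n_1=\langle\nu_m-\nu_0,\,y_0\rho\rangle.\qquad∎$$

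From now on, fix $(\lambda,\lambda')$ and let $\mathcal Z$ be the set of MV cycles of this coweight. A reduced word $\mathbf i$ for $w_0$ defines a gallery with $y_0=e$. For this gallery, the $\beta_k^\vee$ run once through the positive coroots. The *$\mathbf i$-Lusztig datum* of $M$, $L$ or $Z$ is its sequence of edge lengths $(\ell_{y_{k-1},i_k})_{k=1}^m$. Put
$$\Pi_{\mathbf i}=\Big\{n\in\mathbb N^m:\sum n_k\beta_k^\vee=\lambda'-\lambda\Big\}.$$
This set has $\operatorname{kpf}(\lambda'-\lambda)$ elements, where $\operatorname{kpf}(\nu)$ is the number of ways to write $\nu$ as a sum of positive coroots. For $n\in\Pi_{\mathbf i}$, let $C_{\mathbf i}(n)$ be the set of $L\in S_e^\lambda$ with $\mathbf i$-Lusztig datum $n$.

**Corollary 3.** *For every $\mathbf i$, taking the $\mathbf i$-Lusztig datum is a bijection $\mathcal Z\to\Pi_{\mathbf i}$. Its inverse is $n\mapsto\overline{C_{\mathbf i}(n)}$.*

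*Proof.* By (1) and Lemma 1(b), $S_e^\lambda\cap S_{w_0}^{\lambda'}$ is the disjoint union of the finitely many locally closed sets $C_{\mathbf i}(n)$. By Proposition 2, they are irreducible and all have the same dimension. So their closures are distinct and are exactly the components of $\overline{S_e^\lambda\cap S_{w_0}^{\lambda'}}$. If $Z=\overline{C_{\mathbf i}(n)}$, then $Z^\circ$ meets $C_{\mathbf i}(n)$, so $Z$ has Lusztig datum $n$. ∎

## 5. Hexagons

**Proposition 4.** *For every $Z\in\mathcal Z$, the collection $M(Z)$ satisfies (A) at every hexagonal face $(w,i,j)$.*

*Proof.* Consider the lengths of three alternate edges of the hexagon:
$$\ell_{12}=\ell_{w,i},\qquad \ell_{23}=\ell_{ws_is_j,\,i},\qquad \ell_{13}=\ell_{ws_j,\,i}.$$
By (1), $\ell_{ab}=M_{ab}-M_a-M_b+\kappa$, with the same $\kappa=-\sum_{p\ne i,j}a_{pi}M_{w\omega_p}$ in all three cases. Adding $\kappa-M_1-M_2-M_3$ to both sides of (A) turns it into
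$$\ell_{13}=\min(\ell_{12},\ell_{23}).\tag{2}$$

Let $v_1,v_2,v_3$ be the vectors $v_\gamma$ for $\gamma=w\omega_i,\ ws_i\omega_i,\ ws_js_i\omega_i$. Let $k\ge1$. By Lemma 1(c), $\ell_{ab}([g])\ge k$ if and only if $gv_a\equiv_kgv_b$. Applying the transitivity of $\equiv_k$ at a point of each $Z^\circ$, we get
$$\{Z\in\mathcal Z:\ \ell_{12}(Z)\ge k\text{ and }\ell_{23}(Z)\ge k\}\ \subseteq\ \{Z\in\mathcal Z:\ \ell_{13}(Z)\ge k\}.\tag{3}$$

We count both sets with Corollary 3. First take a reduced word for $w_0$ that begins with a reduced word for $w$ followed by $i,j,i$. Then $\ell_{12}$ and $\ell_{23}$ are the entries of the Lusztig datum at the coroots $w\alpha_i^\vee$ and $w\alpha_j^\vee$. Subtracting $k$ from these two entries shows that the left set has
$$\operatorname{kpf}\big(\lambda'-\lambda-k\,w\alpha_i^\vee-k\,w\alpha_j^\vee\big)$$
elements. Now use $j,i,j$ instead. Then $\ell_{13}$ is the entry at the coroot $w\alpha_i^\vee+w\alpha_j^\vee$. Subtracting $k$ from this entry shows that the right set has the same number of elements.

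So (3) is an equality for every $k\ge1$, which proves (2). ∎

For simply laced $G$, the reader can go directly to §7.

## 6. The other faces

### 6.1 Folding

Here is the precise form of (F3). We have $G=\tilde G^\sigma$, where $\tilde G$ is simply connected and simply laced, and $\sigma$ is a diagram automorphism. On simply laced factors $\sigma$ is trivial. On the others we use
$$Sp_{2r}\subset SL_{2r},\qquad Spin_{2r+1}\subset Spin_{2r+2},\qquad F_4\subset E_6,\qquad G_2\subset Spin_8.$$
Each $i\in I$ is a $\sigma$-orbit of pairwise nonadjacent nodes of the diagram of $\tilde G$, and
$$s_i=\prod_{p\in i}s_p,\qquad \alpha_i^\vee=\sum_{p\in i}\alpha_p^\vee,\qquad \omega_i=\omega_p|_T\quad(p\in i).$$
Also $T=\tilde T^\sigma$, $W=\tilde W^\sigma$, and $N_w\subset\tilde N_w$ for $w\in W$. Replacing each letter of a reduced word $\mathbf i$ for $w_0$ by the nodes in that orbit gives a reduced word $\tilde{\mathbf i}$ for the longest element of $\tilde W$, which is again $w_0$.

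**Proposition 5.** *For every $Z\in\mathcal Z$ there is a $\sigma$-stable MV cycle $\tilde Z$ for $\tilde G$ with $\mu_w(\tilde Z)=\mu_w(Z)$ for all $w\in W$.*

*Proof.* Since $\sigma(\tilde S_y^\nu)=\tilde S_{\sigma y}^{\sigma\nu}$, the automorphism $\sigma$ permutes the set $\tilde{\mathcal Z}$ of MV cycles for $\tilde G$ of coweight $(\lambda,\lambda')$, and
$$M_{\sigma\gamma}(\sigma\tilde Z)=M_\gamma(\tilde Z).\tag{4}$$

Fix $\mathbf i$, with gallery $(y_k)$. The $\tilde{\mathbf i}$-Lusztig datum consists of the numbers $n_{k,p}$ defined by
$$\mu_{y_k}-\mu_{y_{k-1}}=\sum_{p\in i_k}n_{k,p}\;y_{k-1}\alpha_p^\vee.\tag{5}$$
As $\sigma$ fixes each $y_k$, it acts on these data by permuting the indices $p$. By Corollary 3, a cycle is therefore $\sigma$-stable exactly when $n_{k,p}$ does not depend on $p$. So setting $n_{k,p}=n_k$ defines a bijection $\phi_{\mathbf i}:\mathcal Z\to\tilde{\mathcal Z}^\sigma$. The cycles $Z$ and $\phi_{\mathbf i}(Z)$ have the same vertices $\mu_{y_0},\dots,\mu_{y_m}$.

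For $w\in W$, the natural map $\mathrm{Gr}\to\widetilde{\mathrm{Gr}}$ sends $S_w^\nu$ into $\tilde S_w^\nu$, so it preserves $\mu_w$. By (5) and Corollary 3, the image $\tilde L$ of a point $L\in Z^\circ$ lies in $\phi_{\mathbf i}(Z)$. Since $M_\gamma$ is the minimum of $D_\gamma$, for $w\in W$ and $p\in i$ we get
$$M_{w\omega_i}(Z)=D_{w\omega_i}(L)=D_{w\omega_p}(\tilde L)\ \ge\ M_{w\omega_p}(\phi_{\mathbf i}(Z)).\tag{6}$$

Fix $w$ and $p$, and sum (6) over $Z\in\mathcal Z$. Neither sum depends on $\mathbf i$, because $\phi_{\mathbf i}$ is a bijection onto $\tilde{\mathcal Z}^\sigma$. If we choose $\mathbf i$ so that its gallery passes through $w$, then (6) is an equality for every $Z$. So the two sums are equal. Hence (6) is an equality for every $\mathbf i$ and every $Z$, and we may take $\tilde Z=\phi_{\mathbf i}(Z)$. ∎

### 6.2 Octagons

**Proposition 6.** *For every $Z\in\mathcal Z$, the collection $M(Z)$ satisfies (B1)–(B4) at every face $(w,i,j)$ with $a_{ij}=-2$.*

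*Proof.* The nodes of $i\cup j$ form a diagram of type $A_3$. Label them so that $i=\{1,3\}$ and $j=\{2\}$, and identify $\langle s_1,s_2,s_3\rangle$ with the symmetric group $\mathfrak S_4$. Take $\tilde Z$ from Proposition 5. For $\pi\in \mathfrak S_4$ put
$$M_{\pi(1)}=M_{w\pi\omega_1}(\tilde Z),\qquad M_{\{\pi(1),\pi(2)\}}=M_{w\pi\omega_2}(\tilde Z).$$
By Proposition 5, eight of these ten numbers are the values of $M(Z)$ with the same names in (B1)–(B4). The other two are $M_{23}$ and $M_{14}$. They belong to $ws_1s_2\omega_2$ and $ws_3s_2\omega_2$, which $\sigma$ exchanges. By (4) they have a common value $H$.

The coroots $w\alpha_1^\vee,w\alpha_2^\vee,w\alpha_3^\vee$ are positive, because $ws_i>w$ and $ws_j>w$. So $(w\pi,1,2)$ is a face whenever $\pi(1)<\pi(2)<\pi(3)$. Proposition 4 for $\tilde G$, at these four faces, gives
$$M_2+M_{13}=\min(M_1+H,\ M_3+M_{12}),\tag{7}$$
$$M_3+M_{24}=\min(M_2+M_{34},\ M_4+H),\tag{8}$$
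$$M_3+H=\min(M_1+M_{34},\ M_4+M_{13}),\tag{9}$$
$$M_2+H=\min(M_1+M_{24},\ M_4+M_{12}).\tag{10}$$
Using (8), (7) and (9) in turn,
$$\begin{aligned}M_3+M_{24}+M_{13}&=\min(M_2+M_{13}+M_{34},\ H+M_4+M_{13})\\&=\min(M_3+M_{12}+M_{34},\ H+M_1+M_{34},\ H+M_4+M_{13})\\&=\min(M_3+M_{12}+M_{34},\ M_3+2H).\end{aligned}$$
Hence
$$M_{13}+M_{24}=\min(M_{12}+M_{34},\ 2H).\tag{11}$$
Add $M_3$ to (7) and $2M_3$ to (11), and eliminate $M_3+H$ by (9). This gives (B1) and (B2). Add $M_2$ to (8) and $2M_2$ to (11), and eliminate $M_2+H$ by (10). This gives (B3) and (B4). ∎

### 6.3 Dodecagons

We state the $G_2$ relation in terms of edge lengths. The two sides of a face have the same endpoints. Together with (2), this shows that for an MV cycle, passing from one side of a rectangle or hexagon to the other changes the edge lengths by
$$(a,b)\mapsto(b,a)\qquad\text{or}\qquad(a,b,c)\mapsto(b+c-d,\ d,\ a+b-d),\quad d=\min(a,c).\tag{12}$$
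Both maps are involutions.

If $a_{ij}=-3$, then $i\cup j$ is a diagram of type $D_4$, and $i$ consists of its three outer nodes. *Unfold* the six edge lengths along a side of the face into twelve, by repeating three times each entry that belongs to the letter $i$. Fix a sequence of braid moves in $D_4$ from the unfolding of $ijijij$ to that of $jijiji$. The *dodecagon relation* says that the corresponding composite of the maps (12) takes the unfolded lengths of the first side to those of the second.

This relation holds for $M(Z)$: by Proposition 5 and (5), the unfolded lengths are edge lengths of $\tilde Z$, and these obey (12). Since the maps (12) are invertible, the relation determines each side from the other.

For comparison only, this is Lusztig's transition rule for $G_2$, the extension indicated in [K, §2.1]. Indeed, the simple root subgroups of $G_2$ are $z\mapsto\prod_{p\in i}x_{\alpha_p}(z)$ and $x_{\alpha_j}$. So the $G_2$ change of coordinates in [BZ, Theorem 3.1] is a composite of simply laced ones, whose tropicalizations are (12).

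## 7. Proof of the theorem

**Cycles.** By Lemma 1(b) and §§5–6, $M(Z)$ is a BZ datum of coweight $(\lambda,\lambda')$ for every $Z\in\mathcal Z$.

Conversely, let $M$ be a BZ datum of this coweight. Fix $\mathbf i$, and let $n$ be the $\mathbf i$-Lusztig datum of $M$. The edge inequalities give $n\in\Pi_{\mathbf i}$. By Corollary 3, $Z=\overline{C_{\mathbf i}(n)}$ is an MV cycle, and $M$ and $M(Z)$ have the same vertices along the gallery of $\mathbf i$.

A braid move replaces one side of a face by the other, and the relations determine the vertices on the new side from those on the old:

- For a rectangle, both sides involve the same chamber weights.
- For a hexagon, (A) gives the one new value, $M_2$ or $M_{13}$.
- For an octagon, (B1) and (B2) give the new values $M_2$ and $M_{24}$. In the other direction, (B3) and (B4) give $M_3$ and $M_{13}$.
- For a dodecagon, see §6.3.

By (F2), $M$ and $M(Z)$ have the same vertices along the gallery of every reduced word. Every $w\in W$ lies on such a gallery, so $M=M(Z)$. Therefore
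$$Z^\circ\subseteq A(M)\subseteq C_{\mathbf i}(n)\subseteq Z,$$
and $\overline{A(M)}=Z$ is an MV cycle.

If we start from $M=M(Z')$ with $Z'\in\mathcal Z$, then $Z=Z'$ by Corollary 3. So every MV cycle arises in this way. The datum is unique, since we showed that $M=M(\overline{A(M)})$.

**Polytopes.** Let $M$ satisfy the edge inequalities, and let $w,w'\in W$. Some gallery starting at $w$ passes through $w'$, and all its coroots $\beta_k^\vee$ pair nonnegatively with each $w\omega_i$. So (1) gives
$$\langle\mu_{w'},w\omega_i\rangle\ge\langle\mu_w,w\omega_i\rangle=M_{w\omega_i}.\tag{13}$$
(The case $w'=ws_i$ is the edge inequality itself. So our definition of a pseudo-Weyl polytope agrees with that of [K], which uses (13).)

By (13), all the $\mu_w$ lie in $P(M)$. Every linear form is a nonnegative combination of the $w\omega_i$ for some $w$, and then it attains its minimum on $P(M)$ at $\mu_w$. Hence
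$$P(M)=\operatorname{conv}\{\mu_w:w\in W\},\qquad M_\gamma=\min_{x\in P(M)}\langle x,\gamma\rangle.\tag{14}$$

Let $Z$ be an MV cycle. If $[t^\nu]\in Z$, then $\langle\nu,\gamma\rangle=D_\gamma([t^\nu])\ge M_\gamma(Z)$ for all $\gamma$. So $\Phi(Z)\subseteq P(M(Z))$.

For the reverse inclusion, take $L\in Z^\circ$ and $w\in W$. Some one-parameter subgroup of $T$ contracts $N_w$ to the identity, so it takes $L$ to $[t^{\mu_w(Z)}]$ in the limit. Since $Z$ is closed and $T$-stable, $\mu_w(Z)\in\Phi(Z)$. By (14), $\Phi(Z)=P(M(Z))$.

So the MV polytopes are exactly the $P(M)$ with $M$ a BZ datum. By (14), a pseudo-Weyl polytope $P(M)$ determines $M$. It is therefore an MV polytope if and only if $M$ satisfies the tropical Plücker relations. ∎

**Remark.** The relations at $(w,i,j)$ are unchanged by a translation $M_\gamma\mapsto M_\gamma+\langle\nu,\gamma\rangle$. After translating $\mu_w$ to $0$, they become the rank two relations on the edge lengths of that face. This gives the other form of the theorem in [K]: a pseudo-Weyl polytope is an MV polytope if and only if each of its 2-faces is an MV polytope of the corresponding rank two group.
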